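# Discrete-phase-space method with exponentially small error for driven-dissipative lattice dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a positive-weight phase-space method for SU($\mathcal N$) lattice systems with arbitrary on-site and two-site Lindblad generators. It supplements the discrete truncated Wigner approximation (dTWA) with random events in which one site is reset to a discrete complex phase point and its neighbors receive small kicks of the conjugate phase. The trajectories stay bounded, and the cost per time step scales as in the dTWA. We prove that the systematic error of an $n$-site observable up to time $T$ is at most $C^n\exp[-cz\,e^{-CgT}/(gT)]$, where $z$ is the coordination number and $g$ is the total coupling per site. The bound is independent of the system size and of the on-site interaction, drive and dissipation. For Hamiltonian couplings the initial state may be arbitrarily entangled. The method gives a polynomial-time algorithm up to times of order $g^{-1}\ln z$. For the Bose-Hubbard model with two-body loss it is exact to all orders in the hopping, whereas the deterministic dTWA gives half of the true Zeno loss rate at leading order. All results are analytical.

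## I. Introduction

Particle loss has become a tunable parameter in optical-lattice experiments. Tomita *et al.* used it to observe the continuous quantum Zeno effect in a three-dimensional Bose-Hubbard system [1]. Checking such experiments requires classical methods that work in more than one dimension and whose errors are known.

Nagao, Danshita and Yunoki [2] extended the dTWA [3,4] to dissipative SU($\mathcal N$) systems for this purpose. Their equations are linear in all on-site terms, so the method is exact when the sites are decoupled. At nonzero hopping its accuracy was assessed numerically. Other open-system Wigner methods add bath noise or quantum jumps [5–8], expand in the inverse spin length [9], or replace sites by clusters [10]. All of them still treat the couplings between sites or clusters semiclassically.

Formally exact alternatives include the positive-$P$ representation [11] and stochastic mean-field equations [12–14]. Their trajectories can diverge, and boundary terms can bias the averages [15]. Ferrier *et al.* recently found numerically that a kernel of non-Hermitian unit-trace matrices shows no such bias while the trajectories remain stable [16]. Exact classical jump processes also exist above a noise threshold [17].

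Rigorous results have a different scope. For the Bose-Hubbard model in $d$ dimensions, Farhat, Périce and Petrat bound the Gutzwiller error by $O(d^{-1/2})$ at fixed time [18]. The cluster expansion of Wild and Alhambra reaches precision $\varepsilon$ on bounded-degree graphs at a cost polynomial in $1/\varepsilon$, with an exponent that grows exponentially in time [19]. For all-to-all Hamiltonians, Lutz, Trivedi and Cirac obtain polynomial cost at constant time and constant precision [20].

In this paper we give a method that keeps the product structure and the positive weights of the dTWA, and prove that its error is exponentially small in the coordination number. We know of no earlier phase-space method with such a guarantee. Several ingredients are borrowed:

- the treatment of on-site terms [2];
- complex unit-trace matrices driven by conjugate noises [13,14,16];
- the unequal sharing of noise between two coupled systems [16];
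- the growth of a nonphysical local state space to accommodate entanglement [21].

The new elements are the reset-and-kick process and the estimates that control it uniformly in the volume.

Section II defines the model, and Sec. III constructs the method. Section IV states the error bound and the cost and treats the Zeno loss rate. Section V concludes. The longer proofs are in Appendices A–E.

## II. Model

We consider $N$ sites with $\mathcal N$ levels each, set $\hbar=1$, and study

$$
\partial_t\rho=\sum_j\mathcal L_j\rho+\sum_{j<k}\mathcal L_{jk}\rho. \tag{1}
$$

Each generator has Lindblad form and may depend piecewise continuously on time. Throughout, $\|\cdot\|$ is the trace norm. Quantum channels and partial traces do not increase it, even on non-Hermitian matrices.

No bound is imposed on the $\mathcal L_j$. For the couplings $\mathcal L_{jk}=\mathcal L_{kj}$ we assume at all times that

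$$
\|\mathcal L_{jk}\|_\diamond\le g_{jk},\qquad \sum_k g_{jk}\le g,\qquad g_{jk}\le \frac gz. \tag{2}
$$

Here $\|\cdot\|_\diamond$ is the diamond norm, $g_{jk}=g_{kj}$, and $z\ge1$. Two sites are called neighbors if $g_{jk}>0$. For uniform nearest-neighbor couplings $z$ is the coordination number. For all-to-all couplings of size $O(1/N)$ it is of order $N$.

The model of Refs. [1,2] has the three levels $|0\rangle,|1\rangle,|2\rangle$. Its on-site terms are the Hamiltonian $U|2\rangle\langle2|$ and the jump operator $\sqrt\Gamma\,|0\rangle\langle2|$. Each bond carries $-J(a_j^\dagger a_k+{\rm H.c.})$, which has operator norm $2J$. We may therefore take $g_{jk}=4J$ and $g=4zJ$.

The initial state is given as an average,

$$
\rho(0)=\mathbb E\bigotimes_jB_j,\qquad B_j=B_j^\dagger,\quad {\rm Tr}B_j=1,\quad \|B_j\|\le b, \tag{3}
$$

with a fixed $b\ge2$. The $B_j$ may be correlated. We assume one of the following:

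**(i)** All $\mathcal L_{jk}$ are purely Hamiltonian.

**(ii)** All $B_j$ are density matrices.

Case (i) includes the discrete Wigner sampling of Refs. [2,4]. It also includes every entangled state. If each site is measured in an independent Haar-random basis with outcome $|\phi_j\rangle$, the classical shadows $B_j=(\mathcal N+1)|\phi_j\rangle\langle\phi_j|-I$ satisfy Eq. (3) with $b=2\mathcal N-1$ [22]. (Other ways of evolving shadows are discussed in Ref. [23].) Case (ii) allows off-site dissipation, which Ref. [2] does not treat.

## III. Methods

### A. General remarks

For matrices $A$ on site $j$ and $B$ on site $k$, define

$$
\begin{aligned}
V_{jk}(A,B)&={\rm Tr}_k\,\mathcal L_{jk}(A\otimes B),\\
W_{jk}(A,B)&=\mathcal L_{jk}(A\otimes B)-V_{jk}(A,B)\otimes B-A\otimes V_{kj}(B,A).
\end{aligned} \tag{4}
$$

The matrix $V_{jk}$ is traceless and obeys $\|V_{jk}(A,B)\|\le g_{jk}\|A\|\|B\|$. If $A$ and $B$ have unit trace, both partial traces of $W_{jk}$ vanish.

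The dTWA discards $W_{jk}$ and propagates each initial sample by

$$
\dot B_j=\mathcal G_j(t)B_j,\qquad \mathcal G_j(t)=\mathcal L_j+\sum_kV_{jk}(\,\cdot\,,B_k(t)). \tag{5}
$$

For Hamiltonian couplings this is the equation of Ref. [2] in matrix form.

To restore $W_{jk}$, let $\nu=\mathcal N^2-1$, and let $Z_1,\dots,Z_\nu$ be the nontrivial clock-and-shift unitaries. They are traceless and obey ${\rm Tr}(Z_\beta^\dagger Z_{\beta'})=\mathcal N\delta_{\beta\beta'}$. For unit-trace arguments,

$$
W_{jk}=\frac1{\mathcal N}\sum_{\beta=1}^{\nu}w^\beta_{jk}\otimes Z_\beta,\qquad w^\beta_{jk}={\rm Tr}_k\big[W_{jk}(I\otimes Z_\beta^\dagger)\big], \tag{6}
$$

with ${\rm Tr}\,w^\beta_{jk}=0$ and $\|w^\beta_{jk}\|\le\|W_{jk}\|$.

The two factors in Eq. (6) have very different sizes. The factor $Z_\beta$ is of order one and is shared by all bonds of site $k$. We generate it by a reset, so that its fluctuations do not accumulate. The factor $w^\beta_{jk}$ is of order $1/z$, and we generate it by a kick.

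### B. Reset-and-kick process

Fix the final time $T$ and an integer $M\ge2$ larger than the number of neighbors of any site. Put $r=3b+3$. Let $\chi(x)$ equal $1$ for $x\le r+1$ and $0$ for $x\ge r+2$, and let it be linear in between.

A trajectory consists of complex matrices $A_j(t)$ with $A_j(0)=B_j$. Write $\chi_j=\chi(\|A_j\|)$. The rules are as follows.

1. **Flow.** Between events,
$$
\dot A_j=\mathcal L_jA_j+\sum_k\chi_j\chi_kV_{jk}(A_j,A_k)+\frac1T\Big(A_j-\frac I{\mathcal N}\Big). \tag{7}
$$

2. **Reset.** Each site has an independent Poisson clock of rate $1/T$. When the clock at $k$ rings, draw a uniform label $\beta\in\{1,\dots,\nu\}$ and an independent uniform $M$th root of unity $\omega$. Set
$$
A_k\to\frac{I+\omega Z_\beta}{\mathcal N}. \tag{8}
$$

3. **Kick.** At the same instant, update every neighbor $j$ of $k$ by
$$
A_j\to A_j+\bar\omega\,\frac{\nu T}{2}\,\chi_j\chi_k\,w^\beta_{jk}(A_j,A_k). \tag{9}
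$$
The right-hand side is evaluated just before the event.

The flow is globally Lipschitz, and the rules preserve ${\rm Tr}A_j=1$. The reduced state $\rho_S$ on a set $S$ of sites is estimated by

$$
\tilde\rho_S(t)=\mathbb E\bigotimes_{j\in S}A_j(t). \tag{10}
$$

All trajectories have equal weight.

A kick is nonzero only if both matrices have norm at most $r+2$. In that case Eq. (4) gives $\|W_{jk}\|\le3(r+2)^3g_{jk}$. Hence a kick from $k$ to $j$ has norm at most

$$
\tfrac32\nu(r+2)^3g_{jk}T\ \le\ \eta:=\tfrac32\nu(r+2)^3\,\frac{gT}z. \tag{11}
$$

Appendix A shows that every trajectory satisfies

$$
\|A_j(t)\|\le R:=e(r+3+\eta),\qquad 0\le t\le T. \tag{12}
$$

### C. Averaged equation of motion

**Lemma 1.** *Let $\mathcal A=\bigotimes_jA_j$ and $\tilde\rho=\mathbb E\mathcal A$. Then*

$$
\partial_t\tilde\rho=\sum_j\mathcal L_j\tilde\rho+\sum_{j<k}\mathcal L_{jk}\tilde\rho-\sum_{j<k}\mathbb E\big[(1-\chi_j\chi_k)\mathcal L_{jk}\mathcal A\big]. \tag{13}
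$$

*Proof.* The process is bounded and has a finite total event rate, so we may apply its generator to $\mathcal A$ and average.

After an event at $k$, $\mathcal A$ is a sum of terms proportional to $\omega^a\bar\omega^m$ with $a\in\{0,1\}$ and $0\le m<M$. Averaging over $\omega$ leaves only $a=m=0$ and $a=m=1$. By Eq. (6), the further average over $\beta$ gives

$$
\Big(\frac I{\mathcal N}\Big)_{k}\otimes\bigotimes_{l\ne k}A_l+\frac T2\sum_j\chi_j\chi_k\,W_{jk}(A_j,A_k)\otimes\bigotimes_{l\ne j,k}A_l.
$$

Subtract $\mathcal A$ and multiply by the rate $1/T$. The first term, together with $-\mathcal A$, cancels the contribution of the last term of Eq. (7). The second supplies $\frac12\chi_j\chi_kW_{jk}$ from each end of each bond. By Eq. (4), these combine with the $V$ terms of the flow into $\chi_j\chi_k\mathcal L_{jk}\mathcal A$. ∎

The cutoff $\chi$ is thus the only source of systematic error. For decoupled sites the method is exact, as is that of Ref. [2].

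## IV. Analytical results

### A. Error bound

From here on, $c$ and $C$ denote positive constants that depend only on $\mathcal N$ and $b$ and may change between formulas.

**Theorem.** *Assume Eqs. (2) and (3) and either (i) or (ii). Let $gT/z$ be small enough that $\eta\le1$. Then $\|A_j(t)\|\le e(3b+7)$ on every trajectory. For every set $S$ of $n\ge1$ sites and every $t\le T$,*

$$
\boxed{\ \|\rho_S(t)-\tilde\rho_S(t)\|\le C^n\exp\!\Big[-c\,\frac{z}{gT}\,e^{-CgT}\Big]\ } \tag{14}
$$

*The constants do not depend on $N$, the graph, the on-site generators, or the distances between the sites of $S$.*

The proof has two steps. The first converts the probability of touching the cutoff into an error bound. A naive estimate of the last term of Eq. (13) would cost a factor $R^N$, and Appendix B avoids this.

**Lemma 2.** *Suppose $0<p\le1$ and $\mathbb E[1-\chi_j(t)]\le p$ for all $j$ and all $t\le T$. Then, with no restriction on $z$ or $T$,*

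$$
\|\rho_S(t)-\tilde\rho_S(t)\|\le4(eR)^n\,p^{\exp(-eRgt)}. \tag{15}
$$

The quantity $\mathbb E[1-\chi_j]$ can be estimated from the trajectories themselves. Lemma 2 is therefore also an a posteriori error bound with explicit constants.

The second step, proved in Appendix C, shows that the cutoff is rarely touched.

**Lemma 3.** *If $\eta\le1$, Lemma 2 applies with $p=\min\{1,e^{1-q}\}$, where $q=cz\,e^{-CgT}/(gT)$.*

*Proof of the Theorem.* For $\eta\le1$, Eq. (12) gives $R\le e(3b+7)$. With $\theta=e^{-eRgt}\le1$, Lemma 3 gives $p^\theta\le e\,e^{-q\theta}$. Inserting this in Eq. (15) and using $t\le T$ yields Eq. (14). ∎

Three consequences follow for fixed $n$.

- At fixed $gT$ the error is $e^{-\Omega(z)}$, smaller than every order of a $1/z$ expansion.
- On a fixed lattice, such as the cubic Bose-Hubbard lattice, the error is $e^{-\Omega(1/(JT))}$ as $JT\to0$. This is uniform in $U$ and $\Gamma$, so $UT$ and $\Gamma T$ may be arbitrarily large.
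- For $gT\le(\ln z)/(4C)$ and large $z$, the error is below $e^{-\sqrt z}$.

### B. Computational cost

Let $N_{\rm b}$ be the number of bonds. A trajectory contains on average $N$ resets and $2N_{\rm b}$ kicks. A time step costs $O(N+N_{\rm b})$, as in the dTWA. Appendix D adds the discretization and sampling errors.

**Corollary.** *In the setting of the Theorem, let the generators be time independent, with $\|\mathcal L_j\|_\diamond\le\Lambda$. Let $O$ be an observable of operator norm at most one on a fixed number of sites. Suppose $\varepsilon<1$ is at least twice the right-hand side of Eq. (14). Then ${\rm Tr}[O\rho(T)]$ can be estimated to precision $\varepsilon$, with probability at least $2/3$, from $O(\varepsilon^{-2})$ samples of Eq. (3). Up to logarithmic factors, the expected number of arithmetic operations is*

$$
O\big((N+N_{\rm b})(1+\Lambda T)\,e^{CgT}\varepsilon^{-3}\big). \tag{16}
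$$

Unlike in Ref. [19], the exponent of $1/\varepsilon$ does not grow with time. For all-to-all two-body couplings of size $O(1/N)$, we obtain inverse-polynomial precision in polynomial time up to $gT=c\ln N$. No permutation symmetry is needed, and dissipation is allowed. In this setting it extends the constant time and constant precision of Ref. [20]. That work also treats $k$-body terms, spin-glass scaling and memory bounds, which we do not.

### C. Loss rate of the unit-filling Mott state

We next show that the dTWA of Ref. [2] already errs at the first nontrivial order in the hopping. Take the three-level model on a finite $z$-regular graph, starting from $\bigotimes_j|1\rangle_j$. Let $\Pi(t)$ be the site-averaged probability of double occupancy. In both the exact dynamics and the dTWA, the mean density decreases at the rate $2\Gamma\Pi$. Define

$$
\lambda=\frac\Gamma2+iU,\qquad \alpha(t)=\int_0^te^{-\lambda s}ds.
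$$

**Proposition.** *With the initial sampling of Ref. [2], at fixed $t$ and as $J\to0$,*

$$
\begin{aligned}
\Pi_{\rm exact}&=2zJ^2|\alpha(t)|^2+O(J^3),\\
\Pi_{\rm dTWA}&=2zJ^2|\alpha(t)|^2-zJ^2\,\Gamma\!\int_0^te^{-\Gamma(t-s)}|\alpha(s)|^2ds+O(J^3).
\end{aligned} \tag{17}
$$

The derivation is in Appendix E. For $\Gamma>0$, taking $t\to\infty$ in the $J^2$ coefficients gives the loss rates

$$
\kappa_{\rm exact}=\frac{16zJ^2\Gamma}{4U^2+\Gamma^2},\qquad \kappa_{\rm dTWA}=\frac12\kappa_{\rm exact}. \tag{18}
$$

The first is the hard-core-boson rate [24], called the mean-field rate in Ref. [2]. At this order it is exact, so the deviation of the dTWA from it is an error. The cause is that loss damps the sampled $|2\rangle\langle1|$ fluctuations without replenishing them, an instance of the spin shrinking discussed in Ref. [5]. The sign agrees with the four-site comparison of Ref. [2], where the dTWA loses too few atoms.

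Bath noise cannot remove all such errors. Any scheme that reduces to the ordinary dTWA in the absence of dissipation errs at fourth order in the coupling, already for two spins (Appendix E). By Eq. (14), the present method reproduces every Taylor coefficient in $J$.

## V. Conclusions

The dissipative SU($\mathcal N$) dTWA can be completed by resets and kicks into a positive-weight process with bounded trajectories. The property of being exact at zero hopping is thereby strengthened to an error that is exponentially small in $z$ and in $1/(JT)$, uniformly in the volume and the on-site terms. The result also covers entangled initial states with Hamiltonian couplings, and off-site dissipation with separable initial states.

The guarantee is asymptotic, and the constants are large and unoptimized. It does not certify the long runs at $z=6$ and $J=0.08U$ in Ref. [2]. The sampling variance is bounded independently of $N$ but may well exceed that of the dTWA, and we have not tested the method numerically. It remains open whether linear stability of Eq. (5) can extend the time window beyond $g^{-1}\ln z$.

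## Appendix A: Boundedness of the trajectories

Let $X$ solve $\dot X=\mathcal K(t)X+(X-I/\mathcal N)/T$, where $\mathcal K$ is a Lindblad generator. Its propagator is a contraction, so Duhamel's formula gives

$$
\|X(t)\|+1\le e^{(t-s)/T}\big(\|X(s)\|+1\big). \tag{A1}
$$

Suppose $\|A_j(t)\|>r+2$, and let $s$ be the supremum of the earlier times at which $\|A_j\|\le r+2$. Allowing for a kick at $s$, we have $\|A_j(s)\|\le r+2+\eta$. On $(s,t]$ we have $\chi_j=0$, so there are no kicks or $V$ terms. There are no resets either, because a reset leaves a norm of at most $2$. Equation (A1) now gives Eq. (12).

We also need that $\mathcal G_j$ in Eq. (5) is a Lindblad generator.

- In case (i), let $H_{jk}$ be the bond Hamiltonian. For Hermitian $B$, the map $V_{jk}(\cdot,B)$ is $-i$ times the commutator with the Hermitian matrix ${\rm Tr}_k[H_{jk}(I\otimes B)]$.
- In case (ii), for a density matrix $B$, it is the derivative at $s=0$ of the channels ${\rm Tr}_k\,e^{s\mathcal L_{jk}}(\cdot\otimes B)$. It therefore generates channels.

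Consider continuous paths of unit-trace Hermitian matrices of norm at most $b$ in case (i), or of density matrices in case (ii). Insert such paths into $\mathcal G_j$ and solve the resulting linear equations. This maps the set of paths into itself, and it is a contraction in an exponentially weighted supremum norm. Its fixed point solves Eq. (5). Hence $\|B_j(t)\|\le b$, and the propagator $\mathcal P_j(t,s)$ of $\mathcal G_j$ is a channel.

## Appendix B: Proof of Lemma 2

We use the BBGKY hierarchy, as is standard for mean-field limits [25], with a comparison function whose exponent shrinks in time. Let $\Delta_S=\rho_S-\tilde\rho_S$, so that $\Delta_S(0)=0$. Subtracting Eq. (13) from Eq. (1) and tracing out the complement of $S$ gives

$$
\partial_t\Delta_S=\mathcal L_S\Delta_S+\sum_{j\in S,\,k\notin S}{\rm Tr}_k\,\mathcal L_{jk}\Delta_{S\cup\{k\}}+Q_S. \tag{B1}
$$

Here $\mathcal L_S$ collects the generators supported in $S$, and it generates a contraction. The term $Q_S$ comes from the cutoff.

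Bonds disjoint from $S$ do not contribute to $Q_S$. Each remaining bond involves at most $n+1$ of the matrices $A_l$, since the others have unit trace. The strengths of these bonds sum to at most $ng$, and $\mathbb E[1-\chi_j\chi_k]\le2p$. Thus $\|Q_S\|\le2ngpR^{n+1}$.

Define

$$
f_n(t)=p+\frac1{2R^n}\max_{|S|=n}\|\Delta_S(t)\|,
$$

and set $f_n=p$ for $n>N$. Since $\|\Delta_S\|\le1+R^n$, Duhamel's formula for Eq. (B1) gives

$$
f_n\le2,\qquad f_n(t)\le p+ngR\int_0^tf_{n+1}(s)\,ds. \tag{B2}
$$

Put $\ell=\ln(1/p)$, $\theta(t)=e^{-eRgt}$, and $u_n(t)=2e^{\,n-\ell\theta(t)}$. Then

$$
u_{n+1}=eu_n,\qquad \dot u_n=eRg\,\ell\theta\,u_n,\qquad u_n(0)\ge p.
$$

We prove $f_n\le u_n$ by downward induction on $n$. If $n\ge\ell\theta(t)$, then $u_n(t)\ge2\ge f_n(t)$. This covers all times when $n\ge\ell$ and starts the induction. Otherwise $n<\ell\theta(s)$ for all $s\le t$, and

$$
f_n(t)\le p+\int_0^t ngR\,e\,u_n\,ds\le u_n(0)+\int_0^t\dot u_n\,ds=u_n(t).
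$$

Multiplying by $2R^n$ gives Eq. (15). ∎

## Appendix C: Proof of Lemma 3

Condition on the initial sample. All the estimates below are uniform in it. For a random matrix or linear map $X$ and $q\ge1$, write $[X]_q=(\mathbb E\|X\|^q)^{1/q}$, with the induced norm in the case of maps.

We use the Azuma–Hoeffding inequality [26]: a real martingale sum with increments bounded by constants $a_i$ exceeds $x$ in modulus with probability at most $2\exp(-x^2/2\sum_ia_i^2)$. Integrating this tail and applying it to the real and imaginary parts of each entry gives, in our fixed dimensions,

$$
\Big[\sum_iX_i\Big]_q\le C\sqrt q\,\Big(\sum_ia_i^2\Big)^{1/2} \tag{C1}
$$

for martingale differences with $\|X_i\|\le a_i$.

**Reference process.** Following the coupling method for propagation of chaos [27], we compare $A_j$ with independent processes $Y_j$. Each starts at $B_j(0)$, undergoes the same resets as $A_j$, receives no kicks, and between resets obeys

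$$
\dot Y_j=\mathcal G_jY_j+\frac1T\Big(Y_j-\frac I{\mathcal N}\Big).
$$

The $Y_j$ are independent because each depends only on the events at its own site. A reset has mean $I/\mathcal N$, so the resets cancel the last term on average, and $\mathbb EY_j(t)=B_j(t)$. Equation (A1) gives $\|Y_j\|\le e(b+1)\le r$.

For $D_j=A_j-Y_j$, the definition of $\chi$ then implies

$$
1-\chi_j\le\mathbf 1\{\|D_j\|>1\}\le\|D_j\|. \tag{C2}
$$

**Equation for the difference.** The matrix $D_j$ vanishes initially and after each reset of $j$. Between these resets it receives the kicks and obeys $\dot D_j=(\mathcal G_j+1/T)D_j+F_j$, where

$$
\begin{aligned}
F_j&=\sum_k\big[(\chi_j\chi_k-1)V_{jk}(A_j,A_k)+V_{jk}(A_j,D_k)\big]+\Phi_j(A_j),\\
\Phi_j&=\sum_kV_{jk}(\,\cdot\,,Y_k-B_k).
\end{aligned}
$$

By Eqs. (12) and (C2), and since $\eta\le1$,

$$
\|F_j\|\le C\sum_kg_{jk}\big(\|D_j\|+\|D_k\|\big)+C\|\Phi_j\|. \tag{C3}
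$$

Let $\tau$ be the last reset time of $j$ up to $t$, or $0$ if there is none. Duhamel's formula gives

$$
\|D_j(t)\|\le e\int_0^t\|F_j\|\,ds+\|K_j(t)\|,\qquad
K_j(t)=\sum_{\tau<s\le t}e^{(t-s)/T}\mathcal P_j(t,s)\,\delta_s. \tag{C4}
$$

The sum runs over the kicks $\delta_s$ received by site $j$.

**Field fluctuations.** The map $\Phi_j$ is a sum of independent centered terms of norm at most $Cg_{jk}$. Since $\sum_kg_{jk}^2\le g^2/z$, Eq. (C1) gives

$$
[\Phi_j]_q\le Cg\sqrt{q/z}. \tag{C5}
$$

**Accumulated kicks.** Condition further on all event times and all labels $\beta$. This fixes $\tau$ and the linear maps in $K_j(t)$. Each kick is a fresh mean-zero phase $\bar\omega$ times a function of the earlier phases. Thus $K_j(t)$ is a martingale sum, and by Eq. (11) its increments are bounded by $Cg_{jk}T$.

Let $m_k$ be the number of resets of $k$ in $[0,T]$. The $m_k$ are independent Poisson variables of mean one. Put $a_k=(zg_{jk}/g)^2$ and $X=\sum_ka_km_k$. By Eq. (C1), the conditional $L^q$ norm of $K_j(t)$ is at most $C(gT/z)\sqrt{qX}$.

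Because $a_k\le1$ and $\sum_ka_k\le z$,

$$
\mathbb E\,e^X=\exp\sum_k(e^{a_k}-1)\le e^{2z}.
$$

Hence $\mathbb P(X>2z+u)\le e^{-u}$ for $u\ge0$, and $[X]_q\le2z+q$. It follows that

$$
[K_j(t)]_q\le C\,\frac{gT}z\sqrt{q(2z+q)}. \tag{C6}
$$

**Conclusion.** Let $x(t)=\max_j[D_j(t)]_q$. Equations (C3)–(C6) and Minkowski's inequality give

$$
x(t)\le Cg\int_0^tx(s)\,ds+CgT\Big(\sqrt{q/z}+q/z\Big).
$$

Set $y=qgT/z$ and assume $y\le1$. Grönwall's inequality and $\sqrt{gT}\le e^{gT}$ yield

$$
x(t)\le C_1e^{C_1gT}\sqrt y
$$

for a constant $C_1\ge1$. Choose $\sqrt y=e^{-1-C_1gT}/C_1$. Then $q=zy/(gT)$ has the form stated in the lemma.

If $q\ge1$, we have $x\le1/e$, and Markov's inequality gives $\mathbb P(\|D_j\|>1)\le e^{-q}$. If $q<1$, the claimed bound is trivial. Equation (C2) and an average over the initial sample complete the proof. ∎

## Appendix D: Time discretization

Take a grid of step $h$, and let $\lfloor s\rfloor$ be the last grid point up to time $s$. Define $A'_j$ with the same events as $A_j$, but evaluate the $V$ terms and the kicks, including their $\chi$ factors, on $A'(\lfloor s\rfloor)$. Between events, each site then obeys a fixed-size linear equation with constant coefficients, which is solved by a matrix exponential. Up to logarithmic factors, a trajectory has expected cost $O((N+N_{\rm b})(1+T/h))$.

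The functions $\chi_j\chi_kV_{jk}$ and $\chi_j\chi_kw^\beta_{jk}$ are polynomials multiplied by compactly supported Lipschitz factors. They are therefore globally Lipschitz, with constant $Cg_{jk}$. A kick carries an additional factor of order $T$ and occurs at rate $1/T$. Resets set $A'_j-A_j$ to zero, and the linear part of the flow has a propagator of norm at most $e$.

Consequently $\xi(t)=\max_j\mathbb E\|A_j'(t)-A_j(t)\|$ obeys

$$
\xi(t)\le Cg\int_0^t\Big(\xi(\lfloor s\rfloor)+\max_k\mathbb E\|A_k(s)-A_k(\lfloor s\rfloor)\|\Big)ds.
$$

By Eqs. (7)–(12), the last expectation is at most $C(\Lambda+g+1/T)h$. Grönwall's inequality gives

$$
\xi(T)\le Ce^{CgT}(1+\Lambda T)\,\frac hT.
$$

At the final time, rescale any $A'_j$ of norm larger than $R$ to norm $R$. This at most doubles its distance from $A_j$. The estimator ${\rm Re}\,{\rm Tr}[O\bigotimes_{j\in S}A'_j]$ is then bounded by $R^n$, and its additional bias is at most $2nR^{n-1}\xi(T)$.

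Taking $T/h=O((1+\Lambda T)e^{CgT}/\varepsilon)$ makes this bias at most $\varepsilon/4$. By Chebyshev's inequality, $O(\varepsilon^{-2})$ trajectories bring the sampling error below $\varepsilon/4$ with probability at least $2/3$. This proves the Corollary. ∎

## Appendix E: Perturbative errors of the dTWA

On a finite graph, both the exact and the dTWA solutions are analytic in $J$, so their Taylor coefficients can be computed by iteration.

**Exact dynamics.** Before any loss event, the amplitude for a doublon at $j$ and a hole at a given neighbor is $i\sqrt2J\alpha(t)+O(J^2)$. A loss event has probability $O(J^2)$, and creating a doublon afterwards costs another factor $J^2$. Summing over the $z$ neighbors gives the first line of Eq. (17).

**dTWA.** Write $B^{mn}_j=\langle m|B_j|n\rangle$. In Ref. [2], the initial matrix has $B^{11}=1$, and its only other nonzero entries are

$$
B^{10}=u=\frac{r_1+ir_2-r_6-ir_7}{2\sqrt2},\qquad B^{21}=v=\frac{r_1+ir_2+r_6+ir_7}{2\sqrt2}
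$$

and their conjugates. The $r_i$ are independent uniform signs on each site. Thus $u$ and $v$ are centered, $\mathbb E|u|^2=\mathbb E|v|^2=\frac12$, and $\mathbb E\,u\bar v=0$.

Put $\psi_j=B_j^{10}+\sqrt2B_j^{21}$, and let $\varphi_j$ be the sum of $\psi_k$ over the neighbors of $j$. Equation (5) gives

$$
\begin{aligned}
\dot B^{22}&=-\Gamma B^{22}+2\sqrt2J\,{\rm Im}(\bar\varphi B^{21}),\\
\dot B^{21}&=-\lambda B^{21}+i\sqrt2J\varphi+O(J^2),\\
\dot B^{10}&=-iJ\varphi+O(J^2).
\end{aligned} \tag{E1}
$$

Denote the coefficient of $J^m$ by a superscript $(m)$. At zeroth order, $\psi^{(0)}(t)=u+\sqrt2ve^{-\lambda t}$. At first order,

$$
\begin{aligned}
B^{21(1)}(t)&=i\sqrt2\int_0^te^{-\lambda(t-s)}\varphi^{(0)}(s)\,ds,\\
\psi^{(1)}(t)&=i\int_0^t\big(2e^{-\lambda(t-s)}-1\big)\varphi^{(0)}(s)\,ds.
\end{aligned}
$$

Independence of the sites gives $\mathbb E[\bar\varphi^{(0)}B^{21(0)}]=0$, and

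$$
\begin{aligned}
\mathbb E[\bar\varphi^{(0)}(t)\varphi^{(0)}(s)]&=z\big(\tfrac12+e^{-\bar\lambda t-\lambda s}\big),\\
\mathbb E[\bar\psi_k^{(0)}(s)v_j]&=\delta_{jk}\,e^{-\bar\lambda s}/\sqrt2.
\end{aligned}
$$

Therefore

$$
\begin{aligned}
\mathbb E[\bar\varphi^{(0)}B^{21(1)}]&=\frac{iz}{\sqrt2}\big(\alpha+2te^{-\Gamma t}\big),\\
\mathbb E[\bar\varphi^{(1)}B^{21(0)}]&=\frac{iz}{\sqrt2}\big(e^{-\lambda t}\bar\alpha-2te^{-\Gamma t}\big).
\end{aligned}
$$

Insert the sum in Eq. (E1) and use $\dot\alpha=e^{-\lambda t}=1-\lambda\alpha$. At order $J^2$,

$$
\dot\Pi+\Gamma\Pi=2zJ^2\,{\rm Re}\big(\alpha+e^{-\lambda t}\bar\alpha\big)=zJ^2\Big(2\frac d{dt}|\alpha|^2+\Gamma|\alpha|^2\Big).
$$

The solution with $\Pi(0)=0$ is the second line of Eq. (17). ∎

**Two spins without dissipation.** Take $H=\frac J2\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ and the initial state $|{\uparrow\downarrow}\rangle$. The exact result is $\langle\sigma_1^z\rangle=\cos2Jt$.

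In the dTWA, $\mathbf s_1$ precesses about the conserved transverse vector $\mathbf S=\mathbf s_1+\mathbf s_2$ at frequency $J|\mathbf S|$. The sampled values $|\mathbf S|^2=0,4,8$ have probabilities $\frac14,\frac12,\frac14$. The sine term of the precession is odd under exchange of the two transverse components and averages to zero. Hence

$$
\langle\sigma_1^z\rangle_{\rm dTWA}=\tfrac14+\tfrac12\cos2Jt+\tfrac14\cos2\sqrt2Jt=\cos2Jt+\tfrac13(Jt)^4+O\big((Jt)^6\big).
$$
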